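\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A minimum formula for constant Neumann data]{A minimum formula for the Laplacian eigenvalue equation with constant Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, let $u_c$ solve $-\Delta u=cu$ with $\partial_\nu u=-1$, where $c$ is positive and smaller than the second Neumann eigenvalue $\mu_2$. Huang, Li, Li and Yao proved that $c\int_{\partial\Omega}u_c\,d\sigma$ has the sign of $\kappa_1-c$, where $\kappa_1$ is the optimal constant in the Poincar\'e inequality for functions with zero boundary mean. This characterizes the domains with $\kappa_1=\mu_2$. We give a short proof of their theorem. By completing a square, we write $c\int_{\partial\Omega}u_c\,d\sigma$ as the minimum of an explicit quadratic functional, from which its sign and its continuity can be read off. The only analytic tools are the Poincar\'e--Wirtinger and trace inequalities. We also obtain short proofs of their isoperimetric type results on balls, rectangular boxes and equilateral triangles.
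\end{abstract}

\maketitle

{\bf Key words}: Neumann Laplacian, Poincar\'e Inequality, Boundary Mean, Quadratic Forms

{\bf 2020 AMS subject classification}: 35P15, 35J05, 49R05

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with volume $|\Omega|$ and perimeter $P$. This paper concerns the shape functional
\begin{equation}\label{kappa}
\kappa_1=\inf_{w\in W\setminus\{0\}}\frac{\int_\Omega|\nabla w|^2\,dx}{\int_\Omega w^2\,dx},
\qquad
W:=\Big\{w\in H^1(\Omega):\int_{\partial\Omega}w\,d\sigma=0\Big\}.
\end{equation}
If the mean is required to vanish over $\Omega$ instead of $\partial\Omega$, the infimum becomes the second Neumann eigenvalue $\mu_2>0$. Nazarov and Repin \cite{NR} computed $\kappa_1$ for rectangles and three-dimensional boxes, and the comparison of $\kappa_1$ with $\mu_2$ is relevant to the symmetry breaking in optimal insulation found by Bucur, Buttazzo and Nitsch \cite{BBN}.

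Huang, Li, Li and Yao \cite{HLLY} showed that this comparison is governed by the equation
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=cu\quad&\text{in }\Omega,\\
\frac{\partial u}{\partial\nu}=-1\quad&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For $c\in(0,\mu_2)$ it has exactly one weak solution $u_c\in H^1(\Omega)$, and we write
\[
f(c):=c\int_{\partial\Omega}u_c\,d\sigma .
\]

The results below fall into two groups. The first contains the main theorem of \cite{HLLY} and the formula by which we prove it. The second contains further consequences of the formula. Statements of \cite{HLLY} are numbered as in the arXiv version, and none of them is used in our proofs.

\subsection{Eigenvalue comparison}

Our aim is a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1.4]{HLLY}}]\label{main}
On every bounded Lipschitz domain, $0<\kappa_1\le\mu_2$. One has $\kappa_1=\mu_2$ if and only if $f(c)>0$ for all $c\in(0,\mu_2)$. If $\kappa_1<\mu_2$, then
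\begin{equation}\label{signs}
f>0\ \text{ on }(0,\kappa_1),\qquad
f<0\ \text{ on }(\kappa_1,\mu_2),\qquad
\lim_{c\to\kappa_1}f(c)=f(\kappa_1)=0.
\end{equation}
\end{theorem}

It follows from a formula that expresses $f$ through the same space $W$ that defines $\kappa_1$.

\begin{theorem}\label{formula}
Let $0<c\le\mu_2$. If $c=\mu_2$, assume that \eqref{eq} has a weak solution, and define $f(c)$ with any such solution $u_c$. Then
\begin{equation}\label{min}
f(c)=\min_{w\in W}J_c(w),\qquad
J_c(w):=\frac1c\int_\Omega|\nabla w|^2\,dx-\int_\Omega w^2\,dx
+\frac1{|\Omega|}\Big(P-\int_\Omega w\,dx\Big)^2 .
\end{equation}
The minimum is attained at $w_c:=cu_c-f(c)/P$.
\end{theorem}

The first two terms of $J_c$ compare $c$ with $\kappa_1$, and the last term is a square that can be made to vanish by rescaling $w$. This determines the sign of $f$. Continuity comes from the fact that $J_c(w)$ is affine in $1/c$.

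The proof in \cite{HLLY} treats the two sides of $\kappa_1$ by different methods. Below $\kappa_1$, it introduces a family of penalized eigenvalue problems, studies their dependence on the penalty parameter, and inverts that dependence \cite[Theorem 3.2]{HLLY}. This also represents $f$ as an infimum, but only on $(0,\kappa_1)$ and with an implicitly defined parameter. Above $\kappa_1$, it uses an eigenfunction for $\kappa_1$ and the min-max principle \cite[Proposition 1.6 and Corollary 5.1]{HLLY}.

The principle behind Theorem \ref{main} is classical: the effect of one linear constraint on a quadratic form is decided by the sign of the constraint on the solution of an inhomogeneous equation. It appears in the stability criteria of Maddocks \cite{Mad} and Weinstein \cite{Wei}, in the secular equation for constrained eigenvalues (see Golub \cite{Gol}), and in the index and nullity theorems of Tran and Zhou \cite[Theorems 1.1 and 1.4]{TZ}. Theorem \ref{main} can also be derived along those lines, by counting negative directions or by expanding $u_c$ in Neumann eigenfunctions, and then treating the dependence on $c$. We share with these works the observation that $u_c$ is orthogonal to $W$ for the quadratic form of the equation. Completing the square is, of course, the usual proof of the Dirichlet principle.

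Our contribution is formula \eqref{min}, which we have not seen elsewhere, and the resulting proof. It handles both signs and the continuity with one identity. It needs no minimizer for \eqref{kappa}, compactness argument, min-max principle, index count or eigenfunction expansion, and no estimate for the map $c\mapsto u_c$.

\subsection{Isoperimetric type results}

Formula \eqref{min} also controls $f$ at the ends of $(0,\mu_2)$. The next proposition contains the first limit in \cite[Theorem 1.2]{HLLY} and the sufficiency part of \cite[Proposition 1.5]{HLLY}.

\begin{proposition}\label{ends}
The function $f$ is strictly decreasing on $(0,\mu_2)$, and $f(c)\to P^2/|\Omega|$ as $c\to0^+$. If \eqref{eq} is solvable for $c=\mu_2$, then:
\begin{enumerate}
\item $f(c)\to f(\mu_2)$ as $c\to\mu_2^-$;
\item $\kappa_1=\mu_2$ if and only if $f(\mu_2)\ge0$;
\item if $f(\mu_2)>0$, every minimizer in \eqref{kappa} is a Neumann eigenfunction for $\mu_2$.
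\end{enumerate}
\end{proposition}

On a given domain it is therefore enough to exhibit one solution at $c=\mu_2$. In this way we recover the following result, without Bessel recurrences or inequalities for symmetric polynomials.

\begin{theorem}[{\cite[Theorems 1.2, 1.3 and Proposition 6.4]{HLLY}}]\label{special}
Let $n\ge2$, and let $\Omega$ be a ball, a rectangular box or an equilateral triangle. Then $\kappa_1=\mu_2$, and
\begin{equation}\label{iso}
\lim_{c\to\mu_2^-}f(c)\ge\frac{n-1}{n}\,\frac{P^2}{|\Omega|}.
\end{equation}
Among these domains, equality holds exactly for balls and cubes.
\end{theorem}

\subsection*{Outline of the Paper}
Section 2 contains the complete proofs of Theorems \ref{formula} and \ref{main}. Proposition \ref{ends} is proved in Section 3, and Theorem \ref{special} in Section 4.

\section{The minimum formula and proof of Theorem \ref{main}}

All functions are real valued, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $\bar v$ is the mean of $v$ over $\Omega$. Put
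\[
Q_c(v,\varphi):=\frac1c\int_\Omega\nabla v\cdot\nabla\varphi\,dx-\int_\Omega v\varphi\,dx,
\qquad Q_c(v):=Q_c(v,v).
\]
For $0<c\le\mu_2$ and $v\in H^1(\Omega)$, the Poincar\'e--Wirtinger inequality $\mu_2\|v-\bar v\|^2\le\|\nabla v\|^2$ gives
\begin{equation}\label{PW}
Q_c(v)+\frac1{|\Omega|}\Big(\int_\Omega v\,dx\Big)^2
=\frac1c\|\nabla v\|^2-\|v-\bar v\|^2
\ge\Big(\frac1c-\frac1{\mu_2}\Big)\|\nabla v\|^2\ge0 .
\end{equation}
The left side vanishes when $v$ is constant.

\begin{proof}[Proof of Theorem \ref{formula}]
In terms of $U:=cu_c$, the weak form of \eqref{eq} is
\[
Q_c(U,\varphi)=-\int_{\partial\Omega}\varphi\,d\sigma\qquad\text{for all }\varphi\in H^1(\Omega).
\]
Let $w\in W$. The choices $\varphi=1$, $\varphi=U$ and $\varphi=w$ give
\[
\int_\Omega U\,dx=P,\qquad Q_c(U)=-f(c),\qquad Q_c(U,w)=0 .
\]
Hence $v:=w-U$ satisfies $Q_c(v)=Q_c(w)-f(c)$ and $\int_\Omega v\,dx=\int_\Omega w\,dx-P$, so that
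\[
J_c(w)-f(c)=Q_c(v)+\frac1{|\Omega|}\Big(\int_\Omega v\,dx\Big)^2 .
\]
The right side is nonnegative by \eqref{PW}. It vanishes for $w=U-f(c)/P\in W$, since $v$ is then constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first recall why $0<\kappa_1\le\mu_2$. If $\bar v=0$, subtracting from $v$ its boundary mean gives an element of $W$ with the same gradient and no smaller $L^2$ norm. Thus $\kappa_1\le\mu_2$. For $w\in W$, the trace and Poincar\'e--Wirtinger inequalities give a constant $C=C(\Omega)$ with
\begin{equation}\label{trace}
P|\bar w|=\Big|\int_{\partial\Omega}(w-\bar w)\,d\sigma\Big|\le C\|\nabla w\| .
\end{equation}
As $\|w\|^2=\|w-\bar w\|^2+|\Omega|\bar w^2$, it follows that $\kappa_1>0$.

Let $0<c<\kappa_1$. Then $J_c(w)\ge Q_c(w)>0$ for $w\in W\setminus\{0\}$, and $J_c(0)=P^2/|\Omega|>0$. The minimum in \eqref{min} is attained, so $f(c)>0$.

Let $\kappa_1<c<\mu_2$. By \eqref{kappa}, some $w\in W$ has $Q_c(w)<0$. By \eqref{PW} its integral over $\Omega$ is nonzero, so we may rescale it to have $\int_\Omega w\,dx=P$. Then $f(c)\le J_c(w)=Q_c(w)<0$.

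These two cases prove the criterion for $\kappa_1=\mu_2$ and the inequalities in \eqref{signs}. Finally, by \eqref{min}, the function $t\mapsto f(1/t)$ is a minimum of affine functions on the open interval $(1/\mu_2,\infty)$. It is thus finite and concave, hence continuous. If $\kappa_1<\mu_2$, then $f$ changes sign at $\kappa_1$, and so $\lim_{c\to\kappa_1}f(c)=f(\kappa_1)=0$.
\end{proof}

\section{Behavior at the endpoints and proof of Proposition \ref{ends}}

\begin{proof}[Proof of Proposition \ref{ends}]
No constant solves \eqref{eq}, so $\nabla w_c\not\equiv0$. For $0<c<d<\mu_2$ we therefore have
\begin{equation}\label{mono}
f(d)\le J_d(w_c)<J_c(w_c)=f(c).
\end{equation}
Next, let $0<c<\mu_2$ and $\delta:=1/c-1/\mu_2$. Expanding the square in $J_c$ and using \eqref{PW} and \eqref{trace}, we find
\[
\frac{P^2}{|\Omega|}=J_c(0)\ge f(c)=J_c(w_c)
\ge\frac{P^2}{|\Omega|}-2C\|\nabla w_c\|+\delta\|\nabla w_c\|^2
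\ge\frac{P^2}{|\Omega|}-\frac{C^2}{\delta}.
\]
Since $\delta\to\infty$ as $c\to0^+$, this gives the limit at $0$.

Suppose now that \eqref{eq} is solvable for $c=\mu_2$. Then \eqref{mono} also holds for $d=\mu_2$, and
\[
f(\mu_2)<f(c)\le J_c(w_{\mu_2})\longrightarrow J_{\mu_2}(w_{\mu_2})=f(\mu_2)
\qquad\text{as }c\to\mu_2^- .
\]
This proves (1). It also shows that $f>0$ on $(0,\mu_2)$ exactly when $f(\mu_2)\ge0$, so (2) follows from Theorem \ref{main}.

For (3), let $w$ be a minimizer in \eqref{kappa}. By (2), $Q_{\mu_2}(w)=0$. If $\bar w\neq0$, rescaling $w$ to have integral $P$ would give $f(\mu_2)\le J_{\mu_2}(w)=0$, contrary to the assumption. Thus $w$ has mean zero in $\Omega$ and Rayleigh quotient $\mu_2$, which makes it a Neumann eigenfunction for $\mu_2$.
\end{proof}

\section{The equation \eqref{eq} on special domains and proof of Theorem \ref{special}}

By Proposition \ref{ends}, it suffices in each case to find a solution $u$ of \eqref{eq} with $c=\mu_2$, and to prove \eqref{iso}, including its equality statement, with $f(\mu_2)$ in place of the limit. We write $k:=\sqrt{\mu_2}$.

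The solutions on boxes and triangles, and the bound for the cotangent used below, are taken from \cite[Sections 4 and 6]{HLLY}. The solution on rectangles already occurs in \cite{NR}.

\begin{proof}[Proof of Theorem \ref{special}]
\emph{Balls.} On the ball of radius $R$ centered at the origin, the Neumann eigenfunctions for $\mu_2$ are spanned by $g(r)x_i/r$, $1\le i\le n$, where $r=|x|$ and
\[
\Big(g'+\frac{n-1}{r}\,g\Big)'=-\mu_2\,g,\qquad g'(R)=0;
\]
see \cite{Wb}. Uniqueness for this ordinary differential equation gives $g(R)\ne0$, so we may assume $g(R)=-1$. Define the smooth radial function
\[
u:=-\frac1{\mu_2}\operatorname{div}\Big(g(r)\frac xr\Big)
=-\frac1{\mu_2}\Big(g'+\frac{n-1}{r}\,g\Big).
\]
Then $u'=g$, so $\Delta u=-\mu_2u$ and $u'(R)=-1$. Moreover $\mu_2u(R)=(n-1)/R$. Since $P/|\Omega|=n/R$,
\[
f(\mu_2)=\frac{(n-1)P}{R}=\frac{n-1}{n}\,\frac{P^2}{|\Omega|}.
\]

\emph{Rectangular boxes.} Let $\Omega=\prod_{i=1}^n(-a_i,a_i)$ with $a_1=\max_ia_i$, so that $k=\pi/(2a_1)$. Put $s:=\sum_i1/a_i=P/|\Omega|$, and take
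\[
u:=\sum_{j=1}^n\frac{\cos(kx_j)}{k\sin(ka_j)} .
\]
This solves \eqref{eq}, and its $j$-th term has mean $1/(k^2a_j)$ over $(-a_j,a_j)$. The two faces $x_i=\pm a_i$ have total area $|\Omega|/a_i$. Therefore
\[
f(\mu_2)=|\Omega|\sum_{i=1}^n\frac1{a_i}\Big(k\cot(ka_i)+s-\frac1{a_i}\Big).
\]
For $0<\theta\le\pi/2$ we have $\theta\cot\theta\ge\cos\theta\ge1-2\theta/\pi$. With $\theta=ka_i$ this reads $k\cot(ka_i)\ge1/a_i-1/a_1$. As $1/a_1\le s/n$, we obtain
\[
f(\mu_2)\ge|\Omega|\,s\Big(s-\frac1{a_1}\Big)\ge\frac{n-1}{n}\,|\Omega|s^2=\frac{n-1}{n}\,\frac{P^2}{|\Omega|}.
\]
The second inequality is strict unless $\Omega$ is a cube, and for a cube both are equalities.

\emph{Equilateral triangles.} Let $\Omega$ be centered at the origin, with side $a$, height $h=\sqrt3a/2$ and outer unit normals $\nu_1,\nu_2,\nu_3$. By Lam\'e's formula, $\mu_2=16\pi^2/(9a^2)$; see \cite{Mc}. Put $\theta:=kh/2=\pi/\sqrt3$ and
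\[
u:=\frac1{k\sin\theta}\sum_{j=1}^3\cos\Big(k\,x\cdot\nu_j+\frac\theta3\Big).
\]
Clearly $-\Delta u=\mu_2u$. On the side $x\cdot\nu_1=h/3$, the three cosines have arguments $\theta$, $\tau$ and $-\tau$, where $\tau$ runs over $[-\theta,\theta]$ at constant speed. Since $\nu_1\cdot\nu_2=\nu_1\cdot\nu_3=-1/2$, on this side
\[
\frac{\partial u}{\partial\nu}=-\frac{\sin\theta-\frac12\sin\tau-\frac12\sin(-\tau)}{\sin\theta}=-1,
\qquad
u=\frac{\cos\theta+2\cos\tau}{k\sin\theta}.
\]
The other sides are the same by symmetry. Averaging in $\tau$ and using $P/|\Omega|=6/h$, we get
\[
f(\mu_2)=\frac{kP}{\theta}\,(2+\theta\cot\theta)=\frac{2+\theta\cot\theta}{3}\,\frac{P^2}{|\Omega|}.
\]
Finally, $0<\theta-\frac\pi2<\frac14$, $\theta<1.82$ and $\tan\frac14\le\frac{1/4}{1-1/32}=\frac8{31}$. Hence
\[
-\theta\cot\theta=\theta\tan\Big(\theta-\frac\pi2\Big)<1.82\cdot\frac8{31}<\frac12,
\]
which gives $f(\mu_2)>P^2/(2|\Omega|)$.
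\end{proof}

\end{document}
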